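\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Flows that are minimal for every infinite subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a flow of a countably infinite group totally minimal if each infinite subgroup acts minimally on it. Bernshteyn and Frisch asked which groups have a free flow of this kind. We answer their question for abelian groups and for linear groups. An abelian group has one exactly when it can be finitely colored with no monochromatic coset of a subgroup of prime order. A linear group has one exactly when it contains no infinite elementary abelian subgroup, so that all linear groups in characteristic zero do. The approach comes from Tucker-Drob's work on totally ergodic actions, which combines centralizers with the theorem of Hall, Kulatilaka and Kargapolov.

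We do not obtain a characterization for all countable groups, but we show that none can be given in terms of the isomorphism types of locally finite subgroups.
\end{abstract}
\maketitle

\section{Introduction}

Fix a countably infinite group $\Gamma$. A \emph{$\Gamma$-flow} is a nonempty compact Hausdorff space on which $\Gamma$ acts by homeomorphisms. It is \emph{non-trivial} if it has more than one point, and \emph{free} if no element other than the identity fixes a point. This note concerns how many subgroups of $\Gamma$ can act minimally on one flow. Minimality of subgroups bears directly on freeness, because the fixed point set of $\gamma\in\Gamma$ is closed and is preserved by everything that commutes with $\gamma$. This proves the following.

\begin{proposition}\label{prop:cent}
If the centralizer of $\gamma$ acts minimally on a $\Gamma$-flow $X$, then $\gamma$ fixes either all points of $X$ or none.
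\end{proposition}

Tucker-Drob \cite{TD} used the measure theoretic form of this observation to show that a non-trivial probability measure preserving action, if it is ergodic for all infinite subgroups, is free modulo a finite kernel. His infinite centralizers come from the theorem of Hall and Kulatilaka \cite{HK} and Kargapolov \cite{K}: \emph{an infinite locally finite group has an infinite abelian subgroup}. We apply these two ideas to the existence problem for the analogous flows.

\begin{definition}
A $\Gamma$-flow is \emph{totally minimal} if every infinite subgroup of $\Gamma$ acts minimally on it.
\end{definition}

This is stronger than the classical use of the term, which involves only subgroups of finite index. Frisch, Seward and Zucker \cite{FSZ} constructed free flows that are minimal for any countably many infinite normal subgroups, and showed that $\bigoplus_{\mathbb N}\Z/2\Z$ has no infinite totally minimal flow. Bernshteyn and Frisch \cite{BF} removed the normality assumption. They deduced that $\Gamma$ has a free totally minimal flow if it has only countably many infinite locally finite subgroups, and in \cite[\S1.1]{BF} they posed the problem of characterizing the groups with such a flow. Their results leave open even the case of $\Q/\Z$.

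For abelian groups the answer is a coloring property. Let $\chi(\Gamma)$ be the least number of colors with which $\Gamma$ can be colored so that no coset of a subgroup of prime order is monochromatic, and let $\chi(\Gamma)=\infty$ if no finite number suffices. The \emph{$p$-rank} $d_p(\Gamma)$ is the supremum of those $d$ for which $\F_p^d$ embeds in $\Gamma$.

\begin{theorem}\label{thm:ab}
For a countably infinite abelian group $\Gamma$ the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has a free totally minimal flow.
\item $\Gamma$ has a non-trivial totally minimal flow.
\item $\chi(\Gamma)<\infty$.
\item All the ranks $d_p=d_p(\Gamma)$ are finite, and $\sup_p\chi(\F_p^{d_p})<\infty$.
\end{enumerate}
\end{theorem}

The Hales--Jewett theorem \cite{HJ} implies that $\chi(\F_p^d)\to\infty$ as $d\to\infty$, for each prime $p$. So the group $\bigoplus_p\F_p^{d_p}$ fails these conditions when the $d_p$ grow fast enough, although all its primary components are finite.

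The next two theorems apply to arbitrary groups. A family $\mc F$ of nonempty finite subsets of $\Gamma$ is \emph{subexponential} if $\sum_{F\in\mc F}\exp(-c|F|)<\infty$ for every $c>0$.

\begin{theorem}\label{thm:subexp}
Let $\mc F$ be a subexponential family in $\Gamma$. There is a free $\Gamma$-flow $X$ such that, for each nonempty open $U\subseteq X$, we have $F^{-1}U=X$ for all but finitely many $F\in\mc F$.
\end{theorem}

The main theorem of \cite{BF} starts from countably many families, each with members of unbounded size, and provides for each $U$ \emph{some} such $F$ in each family. It follows from Theorem \ref{thm:subexp} and Lemma \ref{lem:merge}, and our proof does not use it. Having \emph{almost all} $F$ is what allows us to treat uncountably many subgroups.

For the opposite direction, call a nonempty family $\mc R$ of finite abelian subgroups of $\Gamma$ a \emph{Ramsey family} if, for each $H\in\mc R$ and each finite coloring of $\Gamma$ that is constant on right cosets of $H$, some $H'\in\mc R$ with $H'\supsetneq H$ has a monochromatic right coset.

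\begin{theorem}\label{thm:ramsey}
If $\Gamma$ has a Ramsey family, then every totally minimal $\Gamma$-flow is trivial.
\end{theorem}

For instance, the finite subgroups of an infinite elementary abelian subgroup $V\leq\Gamma$ form a Ramsey family: apply the Hales--Jewett theorem to a complement of $H$ in $V$.

\begin{corollary}\label{cor:lin}
Let $\Gamma$ be a countably infinite linear group over any field. More generally, suppose that $\Gamma$ satisfies the descending chain condition on centralizers and that $d_p(\Gamma)=o(p/\log p)$ as $p\to\infty$. Then the following are equivalent.
\begin{enumerate}
\item $\Gamma$ has a free totally minimal flow.
\item $\Gamma$ has a non-trivial totally minimal flow.
\item $\Gamma$ has no infinite elementary abelian subgroup.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:lin} from Theorems \ref{thm:subexp} and \ref{thm:ramsey}]
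In a group $\Gamma\leq\mathrm{GL}_n(k)$, centralizers are cut out by linear subspaces of the matrix algebra, so the chain condition holds. Diagonalization over $\overline k$ gives $d_p(\Gamma)\leq n$ for $p\neq\operatorname{char}k$. It thus suffices to treat the general case. (1)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(3) follows from Theorem \ref{thm:ramsey}.

Assume (3). By the theorem of Hall, Kulatilaka and Kargapolov, each infinite subgroup of $\Gamma$ contains an infinite subgroup $\Delta$ that is either finitely generated or abelian and torsion. To each of the countably many $\Delta$ of the first kind, attach a family consisting of one subset of $\Delta$ of each positive finite size. It is subexponential.

If $\Delta$ is abelian, the chain condition gives a finite $S\subseteq\Delta$ with $C_\Gamma(S)=C_\Gamma(\Delta)$, so that $\Delta$ lies in the center $A$ of $C_\Gamma(S)$. There are only countably many such groups $A$. To each of them attach the family of its cyclic subgroups of prime power order. By (3) every $d_p(A)$ is finite. At most $p^{jd_p(A)}$ members of the family have order $p^j$, and $jd_p(A)\log p=o(p^j)$ as $p^j\to\infty$. So this family is subexponential too, and every infinite torsion subgroup of $A$ contains infinitely many of its members.

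Lemma \ref{lem:merge} now gives one subexponential family $\mc F$ such that every infinite subgroup of $\Gamma$ contains infinitely many members of $\mc F$. The flow of Theorem \ref{thm:subexp} is then totally minimal.
\end{proof}

\begin{corollary}
Every countably infinite linear group in characteristic zero, for example $\mathrm{GL}_n(\overline\Q)$, has a free totally minimal flow. For $n\geq2$, the group $\mathrm{SL}_n(\overline\F_p)$ has no non-trivial one.
\end{corollary}

The problem of Bernshteyn and Frisch remains open for general countable groups. Example \ref{ex} shows that its answer cannot be read off from the locally finite subgroups.

Several devices below are borrowed. The nested sets in \S\ref{sec:ramsey} extend the argument of \cite{FSZ} for $\bigoplus_{\mathbb N}\Z/2\Z$. Writing a pattern along a well separated set is a method of \cite{FT,FSZ}. The Local Lemma is used for this problem in \cite{BF}, and to control frequencies along a sequence of finite sets in \cite{B}. Our two layers of markers play a role similar to that of the asymptotic separation index in \cite{BF}. The construction in \S\ref{sec:ab} is in the spirit of Anosov and Katok \cite{AK}.

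\section{Preliminary Definitions and Notation}

We write $e$ for the identity element and $C_\Gamma(S)$ for the centralizer of $S$. The group $\Gamma$ acts on its subsets by $\gamma\cdot x=x\gamma^{-1}$. If $W\subseteq\Gamma$ is finite, symmetric and contains $e$, then $x\subseteq\Gamma$ is \emph{$W$-separated} if $W\gamma\cap x=\{\gamma\}$ for all $\gamma\in x$.

Let $\mc G$ be a subexponential family. A \emph{$\mc G$-edge} is a set $F\gamma$ with $F\in\mc G$ and $\gamma\in\Gamma$. A statement holds for \emph{almost all} $\mc G$-edges if it holds for all $\gamma$ and all $F$ outside a finite subfamily. The density of $x$ on an edge $E$ is $d_E(x)=|x\cap E|/|E|$. Since $\mc G$ has finitely many members of each size, for finite $A\subseteq\Gamma$ and $\eta>0$ only finitely many edges satisfy $d_E(A)>\eta$. For finite $S\subseteq\Gamma$, the family $S\mc G=\{sF:s\in S,\ F\in\mc G\}$ is again subexponential.

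\begin{lemma}\label{lem:merge}
Given subexponential families $\mc F_1,\mc F_2,\dots$, there is a subexponential family containing all but finitely many members of each.
\end{lemma}

\begin{proof}
Remove finitely many members of $\mc F_i$ so that $\sum_{F\in\mc F_i}\exp(-|F|/i)\leq2^{-i}$, and take the union.
\end{proof}

We use two facts about independent random variables taking finitely many values. McDiarmid's inequality \cite{M} says that if changing the $i$-th variable changes $f$ by at most $c_i$, then $\mathbb P(|f-\mathbb Ef|>t)\leq2\exp(-2t^2/\sum c_i^2)$. For the second, consider countably many events $B$, each determined by a finite set of variables, and write $B'\sim B$ when these sets meet. Suppose there are weights $w(B)\in(0,1)$ with $\mathbb P(B)\leq w(B)\prod_{B'\sim B}(1-w(B'))$ for all $B$. Then, by the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS} and compactness, some assignment of the variables avoids all the events.

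A subset of a metric space is \emph{$\eps$-dense} if every point is within distance $\eps$ of it. We write $\T=\R/\Z$.

\section{Proof of Theorem \ref{thm:ramsey}}\label{sec:ramsey}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Let $\mc R$ be a Ramsey family. Its conjugates are Ramsey families as well, so we may assume that it is closed under conjugation. The constant coloring shows that $\mc R$ has no maximal member. As its members are abelian, they all have infinite centralizers.

Suppose that $X$ is a non-trivial totally minimal flow. Then $X$ is infinite, since otherwise the kernel would be an infinite subgroup acting trivially. Fix $H_0\in\mc R$ and $x_0\in X$. The set $H_0x_0$ is finite, so it has an $H_0$-invariant open neighborhood $V_0$ with $\overline{V_0}\neq X$.

Assume that we have $H_n\in\mc R$ and a nonempty $H_n$-invariant open set $V_n$. Since $C_\Gamma(H_n)$ acts minimally, there are $c_1,\dots,c_k\in C_\Gamma(H_n)$ with $X=\bigcup_ic_i^{-1}V_n$. Color $\gamma\in\Gamma$ by the least $i$ such that $\gamma x_0\in c_i^{-1}V_n$. Each $c_i^{-1}V_n$ is $H_n$-invariant, so the coloring is constant on right cosets of $H_n$. Hence there are $H'\supsetneq H_n$ in $\mc R$, $\gamma\in\Gamma$ and $i$ with $c_iH'\gamma x_0\subseteq V_n$. Put
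\[
H_{n+1}=c_iH'c_i^{-1},\qquad V_{n+1}=\bigcap_{h\in H_{n+1}}hV_n .
\]
Then $H_{n+1}\supsetneq H_n$, because $c_i$ centralizes $H_n$. The open set $V_{n+1}\subseteq V_n$ is $H_{n+1}$-invariant and contains $c_i\gamma x_0$.

Now take $x\in\bigcap_n\overline{V_n}$. Its orbit under the infinite group $\bigcup_nH_n$ lies in $\overline{V_0}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:subexp}}

The flow will be an inverse limit. Each step adds a random-like set of markers and writes a prescribed pattern at every marker. Later steps must be able to write on the markers themselves without destroying them. For this reason the markers come in two layers, which are never damaged in the same place.

\begin{proof}[Proof of Theorem \ref{thm:subexp}]
It suffices to treat infinite $\mc F$, and to replace freeness by the requirement that each $\gamma\neq e$ moves some point. Indeed, apply that version to $\Gamma\times\Z$, after adding the intervals $\{e\}\times\{0,\dots,n\}$ to $\mc F$. Then $\Z$ acts minimally, so $\Gamma$ acts freely by Proposition \ref{prop:cent}.

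Call $y\subseteq\Gamma$ \emph{large} if there is $a>0$ with $d_E(y)\geq a$ for almost all $\mc F$-edges $E$.

\begin{lemma}\label{lem:thin}
Let $y$ be large, $\mc G\supseteq\mc F$ subexponential, $W\ni e$ finite and symmetric, and $\beta>0$. There is a large $W$-separated set $z\subseteq y$ with $d_E(z)\leq\beta$ for almost all $\mc G$-edges $E$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:thin}]
Let $a\leq1$ witness that $y$ is large. Let $\xi$ be a random set that contains each element of $\Gamma$ independently with probability $\lambda=\min(\beta,1)/2$, and put $z=\{\gamma\in y:\xi\cap W\gamma=\{\gamma\}\}$. This set is $W$-separated, and $\mathbb E\,d_E(z)=q\,d_E(y)$ with $q=\lambda(1-\lambda)^{|W|-1}$. Put $\tau=qa/2$. It is enough to avoid, for almost all $\mc G$-edges, the events
\[
B(F,\gamma):\quad |d_{F\gamma}(z)-q\,d_{F\gamma}(y)|>\tau .
\]
The event $B(F,\gamma)$ is determined by $\xi\cap WF\gamma$. By McDiarmid's inequality its probability is at most $2\exp(-c|F|)$, where $c=2\tau^2/|W|^3$. Give it the weight $\exp(-c|F|/2)$. Discard finitely many members of $\mc G$, so that the remaining ones satisfy $\exp(-c|F|/4)\leq1/2$ and $\sum_F|F|\exp(-c|F|/2)\leq c/(8|W|^2)$. For each $F'$ there are at most $|W|^2|F||F'|$ events $B(F',\gamma')\sim B(F,\gamma)$. Using $1-w\geq\exp(-2w)$ for $w\leq1/2$, we find that the product in the Local Lemma is at least $\exp(-c|F|/4)$. As $\exp(-3c|F|/4)\geq2\exp(-c|F|)$, the Local Lemma applies.
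\end{proof}

A \emph{marker system} consists of a subexponential family $\mc G$, a finite symmetric set $W\ni e$, and two $W$-separated sets $z_1,z_2$. For a $\mc G$-edge $E$ put
\[
a_i(E)=\inf_\gamma d_{E\gamma}(z_i),\qquad b_i(E)=\sup_\gamma d_{E\gamma}(z_i).
\]
Let $\eps>0$, let $R\ni e$ be finite, and let $x=(x_1,x_2)$ be a pair of $W$-separated sets, called its \emph{layers}. The layer $x_i$ is \emph{$\eps$-deficient} on $E$ if $d_E(x_i)<a_i(E)-\eps$. Two edges are \emph{$R$-close} if they are equal or lie in a common set $R\gamma$. The pair $x$ is \emph{$(\eps,R)$-admissible} if:
\begin{enumerate}
\item[(A1)] $d_E(x_i)\leq b_i(E)+\eps$ for all edges $E$ and $i=1,2$;
\item[(A2)] there are no $R$-close edges $E_1,E_2$ with $x_i$ $\eps$-deficient on $E_i$ for both $i$;
\item[(A3)] each layer is $\eps$-deficient on only finitely many edges.
\end{enumerate}
Let $M(\eps,R)\subseteq2^\Gamma\times2^\Gamma$ be the closure of the set of admissible pairs. It is a flow, since it is invariant and contains $(z_1,z_2)$. All its points have $W$-separated layers and satisfy (A1) and (A2), as these conditions are closed.

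\begin{lemma}\label{lem:plant}
Let $x^0$ be $(\eps,R)$-admissible and let $K\subseteq\Gamma$ be finite. There is a finite set $K'\supseteq R$ with the following property. Let $R'\supseteq K'$ be finite and $0<\eps'\leq\eps/2$. Let $\mc D$ be the space of all $D\subseteq\Gamma$ such that the sets $R'\delta$ $(\delta\in D)$ are pairwise disjoint, and each edge $E$ either meets at most one of them or has $d_E(R'D)\leq\eps/2$. Then there is a continuous equivariant map
\[
P:M(\eps',R')\times\mc D\to M(\eps,R)
\]
such that $\delta\cdot P(x,D)$ agrees with $x^0$ on $K$ for all $\delta\in D$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:plant}]
Say that $A$ is \emph{heavy} on $E$ if $d_E(A)>\eps/2$. Put $Q=W\cup RR^{-1}$, and note that $E'\subseteq QE$ whenever $E$ and $E'$ are $R$-close. Let $K_0$ be the union of $K$, $\{e\}$ and all edges on which a layer of $x^0$ is $\eps$-deficient. Define finite sets
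\[
K_{j+1}=Q\Big(K_j\cup\bigcup\{E:K_j\text{ is heavy on }E\}\Big),
\]
and let $K'=K_5$.

Let $x\in M(\eps',R')$ and $D\in\mc D$. For $\delta\in D$, by (A2) some layer of $x$ is $\eps'$-deficient on no edge contained in $R'\delta$. Call the first such layer \emph{inner} at $\delta$, and the other one \emph{outer}. We obtain $x'=P(x,D)$ from $x$ by the following changes, for each $\delta\in D$.
\begin{itemize}
\item The inner layer is replaced by the same layer of $x^0\delta$ on $K_1\delta$, and is erased on $(K_2\setminus K_1)\delta$.
\item The outer layer is replaced by the same layer of $x^0\delta$ on $K_3\delta$, and is erased on $(K_4\setminus K_3)\delta$.
\end{itemize}
This rule is local and equivariant, and $\delta\cdot x'$ agrees with $x^0$ on $K$. The layers of $x'$ are $W$-separated because $WK_j\subseteq K_{j+1}$. Subsets of members of $\mc D$ belong to $\mc D$. By continuity it therefore suffices to show that $x'$ is $(\eps,R)$-admissible when $x$ is $(\eps',R')$-admissible and $D$ is finite.

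For (A1), if $x'_i\setminus x_i$ is not heavy on $E$, then $d_E(x_i')\leq b_i(E)+\eps'+\eps/2$. If it is heavy, then $E$ meets exactly one set $R'\delta$, and $K_j\delta$ is heavy on $E$, where $j=1$ if layer $i$ is inner at $\delta$ and $j=3$ if it is outer. Then $E\subseteq K_{j+1}\delta$, so $x_i'\cap E\subseteq x^0_i\delta$, and (A1) for $x^0$ applies.

Next suppose that $x_i'$ is $\eps$-deficient on $E$ but $x_i$ is not $\eps'$-deficient on $E$. Then the region where layer $i$ was changed is heavy on $E$. So $E$ meets exactly one set $R'\delta$, and
\begin{equation}\label{eq:new}
QE\subseteq K_3\delta\ \text{ if layer $i$ is inner at $\delta$},\qquad QE\subseteq K_5\delta\ \text{ in any case}.
\end{equation}
Only finitely many edges arise in this way, which gives (A3).

Suppose finally that two $R$-close edges violate (A2) for $x'$. Since $x$ satisfies (A2) for $(\eps',R')$, one of them is as in the previous paragraph. Hence both lie in $K_5\delta$ for some $\delta\in D$. Name them $E_{\rm in}$ and $E_{\rm out}$, according to whether the deficient layer is inner or outer at $\delta$. The inner layer of $x$ is not $\eps'$-deficient on $E_{\rm in}$, so \eqref{eq:new} gives $E_{\rm out}\subseteq QE_{\rm in}\subseteq K_3\delta$. The outer layer of $x'$ thus agrees with $x^0\delta$ on $E_{\rm out}$, and the definition of $K_0$ forces $E_{\rm out}\subseteq K_0\delta$. But then $E_{\rm in}\subseteq QE_{\rm out}\subseteq K_1\delta$, so both layers of $x'$ agree with $x^0\delta$ on both edges. This contradicts (A2) for $x^0$.
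\end{proof}

Enumerate $\Gamma\setminus\{e\}$ as $\gamma_0,\gamma_1,\dots$. We construct marker systems $M_1,M_2,\dots$ with families $\mc F=\mc G_0\subseteq\mc G_1\subseteq\cdots$, together with flows
\[
X_n=M_1(\eps_n,R_n)\times\dots\times M_n(\eps_n,R_n)
\]
and continuous equivariant maps $\pi_n:X_{n+1}\to X_n$, which need not be onto. We start with $X_0$ a point, $\eps_0=1$ and $R_0=\{e\}$. At step $n$ we are handed a nonempty clopen set $U_n\subseteq X_n$. By the usual bookkeeping we may arrange that, for each $m$ and each clopen $V\subseteq X_m$, there is $n\geq m$ such that the preimage of $V$ in $X_n$ is either empty or equal to $U_n$.

Choose $x^0\in U_n$ whose coordinates are admissible, and a finite set $K$ such that every point of $X_n$ agreeing with $x^0$ on $K$ lies in $U_n$. Let $R=R_{n+1}$ be the union of $R_n$ and the sets $K'$ that Lemma \ref{lem:plant} gives for the $n$ coordinates. Put $\beta=\eps_n/(8|R|)$ and make the following choices in order, using Lemma \ref{lem:thin}.
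\begin{enumerate}
\item Choose a large set $y$ and a finite $\mc G^*\subseteq\mc G_n$ such that $d_{k^{-1}F\gamma}(y)\leq\beta$ for all $k\in R$, $F\in\mc G_n\setminus\mc G^*$ and $\gamma\in\Gamma$.
\item Choose a finite symmetric $W$ containing $\gamma_n$, $R^{-1}R$, and $R^{-1}FF^{-1}R$ for all $F\in\mc G^*$.
\item Choose a $W$-separated $z_1\subseteq y$ with density at least $a>0$ on almost all $\mc F$-edges.
\item Choose a $W$-separated $z_2\subseteq y$ with density at least $a'>0$ on almost all $\mc F$-edges, and at most $a/(4|W|)$ on almost all $W\mc F$-edges.
\end{enumerate}
Let $M_{n+1}$ be the marker system given by $\mc G_{n+1}=R^{-1}\mc G_n\cup W\mc F$, $W$, $z_1$ and $z_2$. Put $\eps_{n+1}=\min\{\beta,\,a'/2,\,a/(4|W|)\}$. For $u=(u_1,u_2)\in M_{n+1}(\eps_{n+1},R)$ define
\[
D(u)=u_2\cup(u_1\setminus Wu_2).
\]

The set $D(u)$ is $W$-separated. So the sets $R\delta$ with $\delta\in D(u)$ are disjoint, and each $\mc G^*$-edge meets at most one of them. For any other $\mc G_n$-edge $E$, (A1) gives
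\[
d_E(RD(u))\leq\sum_{k\in R}\big(d_{k^{-1}E}(u_1)+d_{k^{-1}E}(u_2)\big)\leq2|R|(\beta+\eps_{n+1})\leq\eps_n/2 .
\]
We may therefore define $\pi_n(x,u)$ by applying the map $P(\,\cdot\,,D(u))$ of Lemma \ref{lem:plant} to each of the $n$ coordinates of $x$. Then $\delta\cdot\pi_n(x,u)\in U_n$ for all $\delta\in D(u)$.

Moreover $D(u)$ meets almost all $\mc F$-edges $E$, with an exceptional subfamily that does not depend on $u$. Indeed, if $u_2$ is not $\eps_{n+1}$-deficient on $E$, then $d_E(u_2)\geq a'/2$. If it is, then $d_E(u_1)\geq3a/4$ by (A2), while $d_E(Wu_2)\leq a/2$ by (A1). Consequently $F^{-1}\pi_n^{-1}(U_n)=X_{n+1}$ for all but finitely many $F\in\mc F$.

Let $X$ be the inverse limit of the $X_n$. Every nonempty open subset of $X$ contains the preimage of some $U_n$, so $X$ has the required covering property. Lastly, step $n$ assigns equivariantly to each $x\in X$ a nonempty $W$-separated set $D$, with $\gamma_n\in W$. Choose $x$ with $e\in D$. Then $\gamma_n\notin D$, so $\gamma_nx\neq x$.
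\end{proof}

\section{Proof of Theorem \ref{thm:ab}}\label{sec:ab}

Condition (4) allows ranks for which counting gives nothing, and all it provides is two different colors on each coset. We turn these colors into displacements along an $\R^2$-flow. The displacements coming from many primes add up to a long arithmetic progression, and a slight bending makes that progression dense.

\begin{proof}[Proof of Theorem \ref{thm:ab}]
(1)$\Rightarrow$(2) is clear, and (3)$\Rightarrow$(4) follows from the Hales--Jewett theorem. Let $S_p=\{x\in\Gamma:px=0\}$ and $S=\bigoplus_pS_p$. If (4) holds, choose $r$ and colorings $c_p:S_p\to\Z/r\Z$ with $c_p(0)=0$ and with no monochromatic coset of order $p$. Then $x\mapsto\sum_pc_p(x_p)$ witnesses $\chi(S)\leq r$, and copying this coloring to each coset of $S$ gives (3).

For (2)$\Rightarrow$(4), suppose that (4) fails. If some $S_p$ is infinite, we have seen that $\Gamma$ has a Ramsey family. Otherwise the finite subgroups of $S$ form one. Indeed, given $H$ and an $H$-invariant coloring with $k$ colors, take $p\nmid|H|$ with $\chi(S_p)>k$. Some subgroup $L\leq S_p$ of order $p$ has a monochromatic coset, and then so does $H+L$. In both cases Theorem \ref{thm:ramsey} shows that (2) fails.

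It remains to prove (4)$\Rightarrow$(1). Fix colorings $c_p:\F_p^{d_p}\to\{1,\dots,r\}$ with no monochromatic affine line. Put $T_p=(\Z[1/p]/\Z)^{d_p}\leq\T^{d_p}$ and $T=\bigoplus_pT_p$. By passing to the divisible hull we may regard $\Gamma$ as a subgroup of the abstract group $\R^2\times T$.

\medskip
\emph{The action.} For each \emph{level} $n\geq1$ we shall choose a torus $Y_n$, a continuous homomorphism $\omega_n:\R^2\to Y_n$, a homomorphism $h_n:T\to Y_n$, a bounded function $\varphi_n:Y_n\to\R^2$, a number $0<\delta_n\leq2^{-n-1}$, and a nonempty set $Y_n^0\subseteq Y_n$ invariant under translation by $\omega_n(\R^2)+h_n(T)$. The subscripts $\leq n$ and $<n$ will denote products over these ranges of levels. We require that:
\begin{enumerate}
\item[(T1)] $\omega_{\leq n}$ has dense image in $Y_{\leq n}$;
\item[(T2)] $|\varphi_n(z+\omega_n(t))-\varphi_n(z)|\leq\delta_n|t|$ for all $z\in Y_n$ and $t\in\R^2$;
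\item[(T3)] $\varphi_n$ is continuous at every point of $Y_n^0$;
\item[(T4)] each $a\in T$ has $h_n(a)=0$ for all but finitely many $n$.
\end{enumerate}
Give $Y_n$ an invariant metric of diameter at most $2^{-n}$, and use the sum metric on products. Put $Y=\prod_nY_n$ and $Y^0=\prod_nY_n^0$.

For $\gamma=(t,a)\in\R^2\times T$ and $y\in Y$, define $y'=\gamma y$ and vectors $s_n=s_n(\gamma,y)\in\R^2$ by
\begin{equation}\label{eq:act}
y_n'=y_n+h_n(a)+\omega_n(s_n),\qquad s_{n-1}=s_n+\varphi_n(y'_n)-\varphi_n(y_n),\qquad \lim_ns_n=t .
\end{equation}
These equations have a unique solution. If $h_k(a)=0$ for all $k>m$, then for $n\geq m$ they say that $s_n=t+\sum_{k>n}\big(\varphi_k(y_k+\omega_k(s_k))-\varphi_k(y_k)\big)$. By (T2) this is a fixed point equation for a $\frac12$-contraction of the space of bounded sequences, and
\begin{equation}\label{eq:tail}
|s_n-t|\leq2|t|\sum_{k>n}\delta_k\qquad(n\geq m).
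\end{equation}
The remaining $s_n$ are found by downward recursion. Uniqueness gives $s_n(\gamma'+\gamma,y)=s_n(\gamma',\gamma y)+s_n(\gamma,y)$, so we have an action, and it preserves $Y^0$.

Each $\gamma$ is continuous at every $y\in Y^0$. For if $y^j\to y$, the sequences $(s_n(\gamma,y^j))_n$ are uniformly bounded, and by (T3) and \eqref{eq:tail} every pointwise cluster point of them solves \eqref{eq:act} at $y$.

Define a bijection $\pi_n$ of $Y_{\leq n}$ by $\pi_n(y)_k=y_k-\omega_k\big(\sum_{k<j\leq n}\varphi_j(y_j)\big)$, and regard it also as a map on $Y$. From \eqref{eq:act},
\begin{equation}\label{eq:proj}
\pi_n(\gamma y)=\pi_n(y)+h_{\leq n}(a)+\omega_{\leq n}(s_n(\gamma,y)).
\end{equation}
The set $Y^0_{\leq n}$ is dense by (T1), and $\pi_n^{-1}$ is continuous at each point of $\pi_n(Y^0_{\leq n})$. Applying this to a finite $2^{-n-1}$-dense subset of $Y^0_{\leq n}$, we find $\eps_n>0$, depending only on the first $n$ levels, such that
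\begin{equation}\label{eq:dense}
\text{if $A\subseteq Y$ and $\pi_n(A)$ is $\eps_n$-dense, then $A$ is $2^{1-n}$-dense in $Y$.}
\end{equation}
We let $Y_{\leq0}$ be a point and $\eps_0=1$.

\medskip
\emph{The levels.} There are three kinds. Each prime $p$ with $d_p>0$ has one \emph{coloring} level, and infinitely many \emph{sweeping} levels that come after it. There are also infinitely many \emph{bending} levels. Fix any such ordering. At level $n$ we first choose $\delta_n$, subject to \eqref{eq:small} below, and we write $\eps=\eps_{n-1}$. By Kronecker's theorem, (T1) says that the frequency vectors of $\omega_1,\dots,\omega_n$ are linearly independent over $\Q$. In each case we ensure this by a generic choice of the real parameters in $\omega_n$.

\smallskip
\emph{The coloring level for $p$.} Write $d=d_p$. Define $\tilde c:\T^d\to\{1,\dots,r\}$ by $\tilde c(x)=c_p(\lfloor px_1\rfloor,\dots,\lfloor px_d\rfloor)$, the entries being read modulo $p$. This function is non-constant on every coset of a subgroup of order $p$. Let $\beta:\R\to[0,1]$ be $2$-Lipschitz, equal to $1$ on $[-\frac12,\frac12]$, and zero outside $(-1,1)$. Let $\mathbf e_k$ be $(1,0)$ for even $k$ and $(0,1)$ for odd $k$. For generic $\alpha\in\R^d$ and $0<\kappa\leq\delta_n/(4r)$, put
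\[
Y_n=\T^d\times\R/2\Z,\qquad\omega_n(t)=(\kappa t_1\alpha,\kappa t_1),\qquad h_n(a)=(a_p,0),
\]
\[
\varphi_n(x,u)=\sum_{k\in\Z}\beta(u-k)\,\tilde c\big(x+(k-u)\alpha\big)\,\mathbf e_k .
\]
The points $x+(k-u)\alpha$ do not change under translation by $\omega_n(t)$, so (T2) holds. Let $Y_n^0$ consist of those $(x,u)$ for which none of these points has a rational coordinate. This set is nonempty and invariant, and (T3) holds.

The values of $\varphi_n$ lie in $[0,r]^2$. If $|u-k|\leq\frac12$, then the $\mathbf e_k$-coordinate of $\varphi_n(x,u)$ is exactly $\tilde c(x+(k-u)\alpha)$. Hence, for each $z\in Y_n$ and each $L\leq T_p$ of order $p$, there are $b,b'\in L$ with
\begin{equation}\label{eq:color}
1\leq|\varphi_n(z+h_n(b'))-\varphi_n(z+h_n(b))|\leq2r .
\end{equation}

\smallskip
\emph{A sweeping level for $p$.} Let $Y_n=Y_n^0=\T^d$ with $d=d_p$, and let $\|z\|$ be the Euclidean distance from $z$ to $0$. A line meets a sphere in at most two points, so $\|\cdot\|$ is constant on no line segment. By compactness it varies by at least some $c>0$ on each segment of length $1$. Using (T1), choose a Lipschitz map $P:\R\to\R^2$ of period $c$ such that $\omega_{<n}(P(\R))$ is $\eps/4$-dense. Put $\varphi_n(z)=P(\|z\|)$. As $\varphi_n$ is Lipschitz, there is $0<\theta\leq1$ such that, for $z\in\T^d$ and $w\in\R^d$ with $0<|w|\leq\theta$,
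\begin{equation}\label{eq:sweep}
\big\{\omega_{<n}(\varphi_n(z+jw)):0\leq j\leq\lceil1/|w|\rceil\big\}\ \text{ is $\eps/2$-dense.}
\end{equation}
Let $\omega_n(t)=t_1\alpha$, with $\alpha\in\R^d$ generic and small enough for (T2).

Let $h_n(a)=p^{\ell_n}a_p$, with $\ell_n$ chosen as follows. The restriction of $h_{<n}$ to $T_p$ is continuous for $\|\cdot\|$. So we may take $\ell_n\geq n$ such that $h_{<n}(b)$ is within $\eps/2$ of $0$ whenever $b\in T_p$ and $\|b\|\leq2p^{-\ell_n}$. By the pigeonhole principle there is then $\ell_n'$ such that each subgroup of $T_p$ of order $p^{\ell_n'}$ contains some $b\neq0$ with $\|b\|\leq\theta p^{-\ell_n}$. We require that all later sweeping levels $k$ for $p$ have $\ell_k\geq\ell_n'$.

\smallskip
\emph{A bending level.} Let $f(t)=\cos2\pi t_1+2\cos2\pi t_2$, and let $g=(f,f^2):\R^2\to\R^2$. Choose $\kappa>0$ such that $\kappa g$ is $\delta_n$-Lipschitz, and put $\psi_L(t)=\kappa Lg(t/L)$.

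\begin{lemma}\label{lem:bend}
For every sufficiently large $L$ there is $N\geq1$ such that, whenever $t,v\in\R^2$ and $1/n\leq|v|\leq n$, the points $\omega_{<n}\big(t+jv+\psi_L(t+jv)\big)$ with $0\leq j\leq N$ are $\eps/2$-dense.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:bend}]
For $s\in\T^2$, $v\neq0$ and $u\in\R$, put $w(u)=v+\kappa Dg(s+uv)v$. The function $f$ is non-constant on every line. So for $0\neq\lambda\in\R^2$ the function $u\mapsto\lambda\cdot g(s+uv)$ is bounded and non-constant, and its derivative is therefore non-constant. Thus $\lambda\cdot w(u)$ is a non-constant analytic function of $u$, and it is an integer for only countably many $u$. By (T1), each of the countably many non-trivial characters of $Y_{<n}$ pulls back to $\exp(2\pi i\lambda\cdot t)$ with $\lambda\neq0$. Hence for some $u\in[0,1]$ the positive multiples of $\omega_{<n}(w(u))$ are dense.

The pairs $(s,v)$ with $1/n\leq|v|\leq n$ form a compact set. So there is $N_0$ such that, for each such pair, some $u\in[0,1]$ makes $\{j\,\omega_{<n}(w(u)):0\leq j\leq N_0\}$ an $\eps/4$-dense set. Given $t$ and $v$, take this $u$ for $s=t/L$, and put $t'=t+\lceil uL\rceil v$. For $0\leq j\leq N_0$, Taylor's formula gives
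\[
t'+jv+\psi_L(t'+jv)=t'+\psi_L(t')+jw(u)+O(1/L),
\]
uniformly in $t$ and $v$. For large $L$ we may thus take $N=\lceil L\rceil+N_0$.
\end{proof}

Fix a large generic $L$, and let $N_n$ be the resulting $N$. Let $Y_n=Y_n^0=\R^2/L\Z^2$, let $\omega_n$ be the quotient map, and put $h_n=0$ and $\varphi_n=\psi_L$. Since $\psi_L$ is Lipschitz, there is $\eta_n>0$ with the following property. If $1/n\leq|v|\leq n$ and $|s^j-s^0-jv|\leq\eta_n$ for $0\leq j\leq N_n$, then for every $z\in Y_n$
\begin{equation}\label{eq:bend}
\big\{\omega_{<n}\big(s^j+\varphi_n(z+\omega_n(s^j))\big):0\leq j\leq N_n\big\}\ \text{ is $\eps$-dense.}
\end{equation}
Choose $K_n\geq N_n$ such that, among any $K_n$ vectors in $\R^2$ of norm at most $n$, some $N_n$ are pairwise within $\eta_n/(2N_n)$. We require the later levels to satisfy
\begin{equation}\label{eq:small}
\delta_k\leq2^{-k}\eta_n/(4nK_n)\qquad(k>n).
\end{equation}
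This finishes the construction. Condition (T4) holds because $\ell_n\geq n$.

\begin{lemma}\label{lem:hit}
Let $\Delta\leq\Gamma$ be infinite and let $V\subseteq Y$ be open and nonempty. There is a finite $F\subseteq\Delta$ such that $Fy$ meets $V$ for all $y\in Y$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:hit}]
By \eqref{eq:dense} it suffices to find, for infinitely many $n$, a finite $F\subseteq\Delta$ such that $\pi_{n-1}(Fy)$ is $\eps_{n-1}$-dense for all $y$. By \eqref{eq:act} and \eqref{eq:proj}, for $\gamma=(t,a)$ the point $\pi_{n-1}(\gamma y)$ is the sum of a term independent of $\gamma$ and
\begin{equation}\label{eq:main}
h_{<n}(a)+\omega_{<n}\big(s_n+\varphi_n(y_n+h_n(a)+\omega_n(s_n))\big),\qquad s_n=s_n(\gamma,y).
\end{equation}
At least one of the following three cases applies.

\emph{Case 1: $\Delta$ has an element of infinite order.} Some multiple of it has the form $(v,0)$ with $v\neq0$. Let $n$ be a bending level with $1/n\leq|v|\leq n$, and let $F=\{(jv,0):0\leq j\leq N_n\}$. By \eqref{eq:tail} and \eqref{eq:small}, the vectors $s^j=s_n((jv,0),y)$ satisfy $s^0=0$ and $|s^j-jv|\leq\eta_n$. Now \eqref{eq:bend} applies to \eqref{eq:main}.

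\emph{Case 2: $\Delta\cap T_p$ is infinite for some $p$.} Let $n$ be a sweeping level for $p$. Inside a subgroup of $\Delta\cap T_p$ of order $p^{\ell_n'}$, choose $b\neq0$ with $\|b\|\leq\theta p^{-\ell_n}$. Let $w$ be $p^{\ell_n}$ times a shortest lift of $b$ to $\R^{d_p}$, and put $F=\{jb:0\leq j\leq\lceil1/|w|\rceil\}$. We have $h_k(b)=0$ for $k>n$, so $s_n=0$ for all elements of $F$. These elements have norm at most $2p^{-\ell_n}$, so the first term of \eqref{eq:main} is within $\eps_{n-1}/2$ of $0$. The second terms are $\eps_{n-1}/2$-dense by \eqref{eq:sweep}.

\emph{Case 3: $\Delta$ has a subgroup of order $p$ for infinitely many $p$.} Let $n\geq2r$ be a bending level, and write $K=K_n$. Choose subgroups $L_1,\dots,L_K\leq\Delta$ of distinct prime orders, whose coloring levels satisfy $k_1>\dots>k_K>n$. Put $F=L_1+\dots+L_K$. The only $h_k$ that is non-zero on $L_i$ is $h_{k_i}$.

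Fix $y$. We choose $b_i,b_i'\in L_i$ for $i=1,\dots,K$ in turn. For $I\subseteq\{1,\dots,K\}$ write $a_I=\sum_{i\in I}b_i'+\sum_{i\notin I}b_i$, and put $\sigma_k=s_k(a_\emptyset,y)$. The vector $\sigma_{k_i}$ depends only on $b_1,\dots,b_{i-1}$. So we may choose $b_i,b_i'$ by \eqref{eq:color} at the point $z=y_{k_i}+\omega_{k_i}(\sigma_{k_i})$. Let $v_i$ be the difference that appears there, so that $1\leq|v_i|\leq n$.

For given $I$, put $u_k=s_k(a_I,y)-\sigma_k$. Then $u_k=0$ for $k\geq k_1$. By \eqref{eq:act} and (T2), up to an error of norm at most $\delta_k|u_k|$, the increment $u_{k-1}-u_k$ equals $v_i$ if $k=k_i$ with $i\in I$, and equals $0$ otherwise. As $\sum\delta_k\leq\frac12$, it follows that $\max_k|u_k|\leq2nK$. Then \eqref{eq:small} gives
\[
\Big|s_n(a_I,y)-\sigma_n-\sum_{i\in I}v_i\Big|\leq2nK\sum_{k>n}\delta_k\leq\eta_n/2 .
\]
Choose distinct indices $i_1,\dots,i_{N_n}$ whose vectors $v_i$ are within $\eta_n/(2N_n)$ of $v=v_{i_1}$. The vectors $s^j=s_n(a_{\{i_1,\dots,i_j\}},y)$ satisfy $|s^j-s^0-jv|\leq\eta_n$ for $0\leq j\leq N_n$. Since $h_{\leq n}$ vanishes on $F$, \eqref{eq:bend} again applies to \eqref{eq:main}.
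\end{proof}

\emph{The flow.} The map $\Phi(y)=(\gamma y)_{\gamma\in\Gamma}$ from $Y^0$ to $Y^\Gamma$ is continuous, injective, and equivariant for the shift. Let $X$ be the closure of its image. This is an infinite $\Gamma$-flow.

Let $U\subseteq X$ be open and nonempty, and choose a nonempty open $U'$ with $\overline{U'}\subseteq U$. There is a nonempty open $V\subseteq Y$ with $\Phi(V\cap Y^0)\subseteq U'$. Given an infinite subgroup $\Delta$, Lemma \ref{lem:hit} provides a finite $F\subseteq\Delta$ for which the closed set $\bigcup_{\gamma\in F}\gamma^{-1}\overline{U'}$ contains $\Phi(Y^0)$, and hence equals $X$. So $X$ is totally minimal.

In particular, elements of infinite order act non-trivially. If $\gamma=(0,a)\neq0$, let $n$ be the largest level with $h_n(a)\neq0$. It exists by (T4) and the presence of the coloring levels. Then $s_n(\gamma,y)=0$, so $(\gamma y)_n=y_n+h_n(a)\neq y_n$. Thus every non-zero element of $\Gamma$ acts non-trivially, and $X$ is free by Proposition \ref{prop:cent}.
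\end{proof}

\section{An Example}

The results of \cite{BF} might suggest that the existence of a totally minimal flow depends only on which locally finite groups embed in $\Gamma$. By Theorem \ref{thm:ab} and Corollary \ref{cor:lin}, this is true among abelian groups and among linear groups. It fails in general.

\begin{example}\label{ex}
We give two countable groups $\Gamma$ and $\Gamma'$ with the same locally finite subgroups up to isomorphism, such that $\Gamma'$ has a free totally minimal flow and $\Gamma$ has no non-trivial one.

Let $p_1<p_2<\cdots$ be the primes. We form a rooted tree of finite abelian groups. Each vertex at depth $2n$ carries a cyclic group $H$ of order $p_1\cdots p_n$. For every $N\geq1$ it has a child carrying $H\times\F_{p_{n+1}}^N$. That child has in turn one child carrying $H\times L$ for every subgroup $L$ of order $p_{n+1}$ in the second factor. Each edge carries the group of its endpoint of even depth, with the evident inclusions. Let $\Gamma$ be the fundamental group of this tree of groups. The vertex groups embed in $\Gamma$, and those at even depth form a Ramsey family by the Hales--Jewett theorem. So Theorem \ref{thm:ramsey} applies to $\Gamma$.

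The group $\Gamma$ acts on its Bass--Serre tree with finite vertex stabilizers, and its edge stabilizers are cyclic of squarefree order. Every finite subgroup fixes a vertex \cite{S}. Let $\Delta\leq\Gamma$ be infinite and locally finite, and let $G\leq\Delta$ be a finite subgroup fixing a vertex $v$. Some larger finite subgroup of $\Delta$ moves $v$, and so fixes a different vertex. Therefore $G$ fixes an edge. It follows that $\Delta$ embeds in $B=\bigoplus_p\Z/p\Z$. Conversely, $B$ embeds in $\Gamma$ as the union of the groups at even depth along a ray.

Let $\Gamma'$ be the free product of $B$ and all the vertex groups. By the Kurosh subgroup theorem, its locally finite subgroups are conjugate into the factors. Up to isomorphism they are thus the same as those of $\Gamma$. In each of the countably many conjugates of $B$, the subgroups of prime order form a subexponential family. Treating the finitely generated subgroups as in the proof of Corollary \ref{cor:lin}, we obtain a free totally minimal $\Gamma'$-flow from Lemma \ref{lem:merge} and Theorem \ref{thm:subexp}.
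\end{example}

\section{A Question}

For abelian groups and for linear groups, the proofs above show that a Ramsey family is the only obstruction to a free totally minimal flow. The same obstruction accounts for Example \ref{ex}.

\begin{question}
Is there a countably infinite group with neither a Ramsey family nor a free totally minimal flow?
\end{question}

\begin{thebibliography}{FSZ}

\bibitem[AK]{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.

\bibitem[AS]{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 2nd ed., Wiley, 2000.

\bibitem[B]{B} A. Bernshteyn, \emph{Ergodic theorems for the shift action and pointwise versions of the Ab\'ert--Weiss theorem}, Israel J. Math. 235 (2020), 255--293.

\bibitem[BF]{BF} A. Bernshteyn and J. Frisch, \emph{Flows with minimal subdynamics}, arXiv:2509.03139.

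\bibitem[FSZ]{FSZ} J. Frisch, B. Seward and A. Zucker, \emph{Minimal subdynamics and minimal flows without characteristic measures}, arXiv:2203.04875.

\bibitem[FT]{FT} J. Frisch and O. Tamuz, \emph{Symbolic dynamics on amenable groups: the entropy of generic shifts}, Ergodic Theory Dynam. Systems 37 (2017), 1187--1210.

\bibitem[HJ]{HJ} A. W. Hales and R. I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.

\bibitem[HK]{HK} P. Hall and C. R. Kulatilaka, \emph{A property of locally finite groups}, J. London Math. Soc. 39 (1964), 235--239.

\bibitem[K]{K} M. I. Kargapolov, \emph{On a problem of O. Yu. Schmidt}, Sibirsk. Mat. Zh. 4 (1963), 232--235.

\bibitem[M]{M} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem[S]{S} J.-P. Serre, \emph{Trees}, Springer, 1980.

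\bibitem[TD]{TD} R. D. Tucker-Drob, \emph{Mixing actions of countable groups are almost free}, arXiv:1208.0655.

\end{thebibliography}

\end{document}
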